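\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ceta}{\boldsymbol{\eta}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hh}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Fractional parts and cubes]{Sums of products of fractional parts\\ and volumes of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
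\keywords{linear forms, fractional part, transference principle}

\begin{abstract}
We give a short proof of the lower bound of L\^e and Vaaler for sums of products of reciprocals of fractional parts. It consists of one application of Cauchy's inequality to a family of unit cubes, followed by an integration, and it yields their inequality with exactly their constants. Comparisons of volumes also give short proofs of their upper bound and transference principle for strongly badly approximable matrices.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that the main inequality of L\^e and Vaaler \cite{LV} follows from an elementary fact about overlapping cubes. We keep their notation. The distance from a real number $x$ to $\Z$ is denoted by $\|x\|$. For positive integers $M$ and $N$ we put
\begin{equation*}
G_1 = (\R/\Z)^{MN},\quad\text{and}\quad G_2 = (\R/\Z)^M,
\end{equation*}
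and we give these groups their Haar probability measures $\mu_1$ and $\mu_2$. A point of $G_1$ is regarded as an $M\times N$ matrix $A = (\alpha_{mn})$, so that $A\bxi$ is a point of $G_2$ for each $\bxi$ in $\Z^N$. Given positive real numbers $L_1, L_2, \dots, L_M$, we consider the two functions
\begin{equation*}
F_{\bL}(\bx) = \prod_{m=1}^M \min\big\{L_m, (2\|x_m\|)^{-1}\big\},\quad\text{and}\quad
F(\bx) = \prod_{m=1}^M (2\|x_m\|)^{-1}
\end{equation*}
on $G_2$, with the convention that $0^{-1} = \infty$.

The result that chiefly concerns us is \cite[Theorem 1.1]{LV}. It is stated there for integers $L_m$, a restriction that we will not need.

\begin{theorem}\label{thmlower}
Suppose that $Y$ is a finite, nonempty subset of $\Z^N$, and put $X = Y - Y$. For all positive real numbers $L_1, L_2, \dots, L_M$, and all $A$ in $G_1$,
\begin{equation}\label{lower}
|Y| \prod_{m=1}^M \log(L_m + 1) - \prod_{m=1}^M L_m \le \sum_{\substack{\bxi \in X\\ \bxi \ne \bzero}} F_{\bL}(A\bxi).
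\end{equation}
\end{theorem}

L\^e and Vaaler construct a trigonometric polynomial below $F_{\bL}$ from the extremal functions of \cite{V}. They prove that its Fourier coefficients are nonnegative, estimate its mean value by interpolation and quadrature, and then use a positivity argument of Montgomery \cite[Chapter 5]{HLM}. Later Beresnevich, Haynes and Velani \cite[Theorem 1.3]{BHV} obtained a bound of the same kind from Minkowski's convex body theorem and partial summation, in the case where $M = 1$ and $X$ is a symmetric box. They remark that a similar argument applies to products.

To see what an elementary proof of (\ref{lower}) has to overcome, let $0 < \delta_m \le \hh$. The box principle supplies at least $\delta_1\cdots\delta_M |Y|$ points $\bxi$ in $X$ with $\|(A\bxi)_m\| < \delta_m$ for every $m$. This count is exact when $M = N$, $A$ is $q^{-1}$ times the identity, $Y = \{0, 1, \dots, q-1\}^N$, and $\delta_m = q^{-1}$. Yet when it is summed over all scales, it gives a main term that is too small by a factor $2^M$.

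We therefore weight each pair of points by the volume in which two unit cubes overlap. The functions in (\ref{lower}) then arise from the two integrals
\begin{equation}\label{integrals}
\int_0^L \frac{\dd t}{t+1} = \log(L+1),\quad\text{and}\quad
\int_0^L (1 - td)^+ \dd t \le \min\big\{L, (2d)^{-1}\big\},
\end{equation}
where $0 \le d$ and $y^+ = \max\{y, 0\}$. The inequality on the right holds because the integrand is at most $1$ and, for $0 < d$, the whole triangle under its graph has area $(2d)^{-1}$. The complete proof of Theorem \ref{thmlower} consists of Lemma \ref{lemoverlap} and the first paragraph of Section \ref{seclower}. It uses no Fourier analysis, no geometry of numbers, and no division into cases.

The ingredients are classical. Cauchy's inequality was applied to sliding intervals by Erd\H{o}s and Tur\'an \cite{ET} in their work on Sidon sets, and the same device is standard in the study of pair correlations (see \cite[Section 2]{HZ}). Superpositions of triangular functions are familiar from P\'olya's criterion for characteristic functions \cite{P}. Integrals of Gaussian kernels over a range of scales are used in a similar way to bound Riesz energies in \cite{HSSS}. What we add is the observation that the method of Erd\H{o}s and Tur\'an, with an independent dilation in each coordinate, integrates to exactly (\ref{lower}).

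A single choice of the parameters gives \cite[Corollary 1.2]{LV}.

\begin{corollary}\label{corlower}
If $Y$, $X$ and $A$ are as in Theorem {\rm \ref{thmlower}}, then
\begin{equation*}
|Y|\biggl(\frac{\log |Y|}{M}\biggr)^M - |Y| \le \sum_{\substack{\bxi \in X\\ \bxi \ne \bzero}} F(A\bxi).
\end{equation*}
\end{corollary}

We also give short proofs of the three other theorems announced in \cite{LV}. None of them is needed for Theorem \ref{thmlower}. The first is the metric upper bound \cite[Theorem 1.3]{LV}, here with $4^M$ in place of $8^M$. For this result we merely abbreviate the truncation argument of L\^e and Vaaler.

\begin{theorem}\label{thmmetric}
Suppose that $X$ is a finite, nonempty subset of $\Z^N$, and $0 < \ep < 1$. The matrices $A$ that fail to satisfy
\begin{equation}\label{metric}
\sum_{\substack{\bxi \in X\\ \bxi \ne \bzero}} F(A\bxi) \le 4^M \ep^{-1} |X| \sum_{m=0}^M \frac{\bigl(\log (\ep^{-1}|X|)\bigr)^m}{m!}
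\end{equation}
form a set of $\mu_1$-measure at most $\ep$.
\end{theorem}

\section{Strongly badly approximable matrices}

For $A$ in $G_1$ we define
\begin{equation*}
\gamma(A) = \inf_{\substack{\bxi \in \Z^N\\ \bxi \ne \bzero}}\ \prod_{m=1}^M \|(A\bxi)_m\| \prod_{n=1}^N \bigl(|\xi_n| + 1\bigr).
\end{equation*}
Taking $\bxi$ to be a standard basis vector shows that $\gamma(A) \le 1$. Following \cite{LV}, we call $A$ {\it strongly badly approximable} when $\gamma(A)$ is positive. For nonnegative integers $K_1, K_2, \dots, K_N$, let
\begin{equation}\label{box}
\K = \{\bxi \in \Z^N : 0 \le \xi_n \le K_n\ \text{for each}\ n\}.
\end{equation}
The definition of $\gamma(A)$ gives at once the separation property
\begin{equation}\label{separation}
\gamma(A) |\K|^{-1} \le \prod_{m=1}^M \|(A\bxi)_m - (A\ceta)_m\|
\end{equation}
for distinct points $\bxi$ and $\ceta$ in $\K$. It leads to an explicit form of \cite[Theorem 2.1]{LV}.

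\begin{theorem}\label{thmupper}
Suppose that $\gamma = \gamma(A)$ is positive. For every box $\K$ as in {\rm (\ref{box})},
\begin{equation}\label{upper}
\sum_{\substack{\bxi \in \K\\ \bxi \ne \bzero}} F(A\bxi) \le \frac{|\K|}{\gamma} \biggl(2\log \frac{|\K|}{\gamma}\biggr)^M \ll_A |\K| \bigl(\log 2|\K|\bigr)^M.
\end{equation}
\end{theorem}

The proof in \cite{LV} rests on a large sieve inequality. Huang and Liu \cite[Section 4]{HL} found an elementary proof, written for sums over cubes, in which the classical gap principle is applied separately in each dyadic box. Bounds for general boxes under weaker hypotheses are due to Fregoli \cite{Fr}. Our argument refines that of Huang and Liu. In logarithmic coordinates each term of the sum is a fixed multiple of the volume of a cube, and these cubes are disjoint, so that the dyadic subdivision can be dropped.

The last result contains the transference principle \cite[Theorem 2.2]{LV}.

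\begin{theorem}\label{thmtrans}
Every $A$ in $G_1$ satisfies
\begin{equation}\label{trans}
(M+N)^{-M-N} \gamma(A)^{M+N-1} \le \gamma\bigl(A^T\bigr).
\end{equation}
Consequently, if one of $A$ and $A^T$ is strongly badly approximable, then so is the other.
\end{theorem}

This principle was proved earlier by German \cite[Corollary 1]{G1}, with the same exponent $M+N-1$. The proofs in \cite{G1} and \cite{LV} combine the geometry of numbers with induction on the dimension. In \cite{G2} the induction is replaced by an application of Mahler's transference theorem to a suitable sublattice. We use only (\ref{separation}) and the fact that a small value of $\bu^T A$ confines the points $A\bxi$ to a thin slab. The latter observation is familiar from inhomogeneous approximation (see \cite[Chapter V]{C}).

\section{Inequalities for cubes}

The first lemma is used for the lower bound, and the second for Theorem \ref{thmupper}.

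\begin{lemma}\label{lemoverlap}
Let $\bx_1, \bx_2, \dots, \bx_J$ be points of $G_2$, not necessarily distinct, and let $L_1, L_2, \dots, L_M$ be positive real numbers. Then
\begin{equation}\label{energy}
J^2 \prod_{m=1}^M \log(L_m + 1) \le \sum_{i=1}^J \sum_{j=1}^J F_{\bL}(\bx_i - \bx_j).
\end{equation}
\end{lemma}

\begin{proof}
Represent the coordinates $x_{jm}$ of $\bx_j$ by real numbers in $[0, 1)$. For nonnegative real numbers $t_1, t_2, \dots, t_M$, the unit cubes
\begin{equation*}
Q_j = \prod_{m=1}^M [t_m x_{jm},\, t_m x_{jm} + 1]\quad\text{lie in the box}\quad B = \prod_{m=1}^M [0,\, t_m + 1].
\end{equation*}
Let $f$ be the sum of their characteristic functions. Then $\int_B f = J$, and Cauchy's inequality gives
\begin{equation*}
\frac{J^2}{\prod_{m} (t_m + 1)} \le \int_B f^2 = \sum_{i,j} \Vol(Q_i \cap Q_j) = \sum_{i,j} \prod_{m=1}^M \bigl(1 - t_m |x_{im} - x_{jm}|\bigr)^+.
\end{equation*}
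Integrate over $0 \le t_m \le L_m$ for each $m$, and apply (\ref{integrals}). As $\|x_{im} - x_{jm}\| \le |x_{im} - x_{jm}|$, we obtain (\ref{energy}).
\end{proof}

\begin{lemma}\label{lemdisjoint}
Let $0 < \rho \le 1$, and let $S$ be a finite subset of $(0, \hh]^M$. Assume that $\rho \le \prod_m x_m$ for each $\bx$ in $S$, and that $\rho \le \prod_m |x_m - y_m|$ for distinct $\bx$ and $\by$ in $S$. Then
\begin{equation}\label{packing}
\rho \sum_{\bx \in S} \prod_{m=1}^M (2x_m)^{-1} \le \bigl(\log \rho^{-1}\bigr)^M.
\end{equation}
\end{lemma}

\begin{proof}
For $\bx$ in $S$ put
\begin{equation*}
\theta(\bx) = \frac12 \biggl(\frac{\rho}{x_1 \cdots x_M}\biggr)^{1/M},\quad\text{and}\quad
C(\bx) = \prod_{m=1}^M \bigl(\log x_m,\, \log x_m + \theta(\bx)\bigr).
\end{equation*}
The left hand side of (\ref{packing}) is the sum of the volumes of the open cubes $C(\bx)$. Since $\rho \le x_m \le \hh$ and $\theta(\bx) \le \hh < \log 2$, they all lie in $(\log \rho, 0)^M$. It remains to check that they are disjoint.

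Suppose that $C(\bx)$ meets $C(\by)$, where $\theta(\by) \le \theta(\bx)$. Then $|\log (y_m/x_m)| < \theta(\bx)$ for each $m$. Because $|e^s - 1| \le 2|s|$ for $|s| \le \hh$, we get
\begin{equation*}
\prod_{m=1}^M |y_m - x_m| < \prod_{m=1}^M \bigl(2\theta(\bx) x_m\bigr) = \rho,
\end{equation*}
and so $\bx = \by$.
\end{proof}

\section{Proof of Theorem \ref{thmlower} and Corollary \ref{corlower}}\label{seclower}

We apply Lemma \ref{lemoverlap} to the points $A\ceta$ with $\ceta$ in $Y$. As in \cite{LV}, we note that a point of $X$ has at most $|Y|$ representations as a difference of two points of $Y$. Hence
\begin{equation*}
|Y|^2 \prod_{m=1}^M \log(L_m + 1) \le \sum_{\ceta \in Y} \sum_{\bzeta \in Y} F_{\bL}\bigl(A(\ceta - \bzeta)\bigr) \le |Y| \sum_{\bxi \in X} F_{\bL}(A\bxi).
\end{equation*}
Dividing by $|Y|$ and subtracting the term $F_{\bL}(\bzero) = L_1 L_2 \cdots L_M$, we obtain (\ref{lower}). \qed

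\medskip

Corollary \ref{corlower} follows on taking $L_m = |Y|^{1/M}$ for each $m$, since $F_{\bL} \le F$. \qed

\section{Proof of Theorem \ref{thmmetric}}

Write $E(s) = \sum_{m=0}^M s^m/m!$ and $T = \ep^{-1}|X|$, and let $\lambda = 4^M T E(\log T)$ be the right hand side of (\ref{metric}). If $\bxi \ne \bzero$, then $A\bxi$ is uniformly distributed on $G_2$. So $\log F(A\bxi)$ is a sum of $M$ independent exponential random variables of mean $1$, and it exceeds $s \ge 0$ with probability $e^{-s} \sum_{m=0}^{M-1} s^m/m!$. Therefore
\begin{equation*}
\int_{G_1} \min\{F(A\bxi), \lambda\} \dd\mu_1(A) = 1 + \int_0^{\log \lambda} \sum_{m=0}^{M-1} \frac{s^m}{m!} \dd s = E(\log \lambda).
\end{equation*}
If the sum in (\ref{metric}) is at least $\lambda$, this remains true when each term is truncated at $\lambda$. By Markov's inequality the exceptional set has measure at most $|X| \lambda^{-1} E(\log \lambda)$.

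For nonnegative $r$ and $s$, comparison of coefficients shows that $E(2s) \le 2^M E(s)$ and $E(r + s) \le e^r E(s)$. As $E(\log T) \le T$, we have $\lambda \le (2^M T)^2$, and thus
\begin{equation*}
E(\log \lambda) \le 2^M E\bigl(\log 2^M + \log T\bigr) \le 4^M E(\log T) = \lambda T^{-1}.
\end{equation*}
The exceptional set therefore has measure at most $|X| T^{-1} = \ep$. \qed

\section{Proof of Theorem \ref{thmupper}}

Put $\rho = \gamma |\K|^{-1}$. For $\bxi \ne \bzero$ in $\K$, let $\bv(\bxi)$ be the representative of $A\bxi$ in $(-\hh, \hh]^M$. By (\ref{separation}) with $\ceta = \bzero$ we have $\rho \le \prod_m |v_m(\bxi)|$, so no coordinate vanishes. We sort the points into $2^M$ classes according to the signs of their coordinates. If $\bxi$ and $\ceta$ are distinct points of one class, then (\ref{separation}) gives
\begin{equation*}
\rho \le \prod_{m=1}^M |v_m(\bxi) - v_m(\ceta)| = \prod_{m=1}^M \bigl| |v_m(\bxi)| - |v_m(\ceta)| \bigr|.
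\end{equation*}
Hence the vectors $\bigl(|v_1(\bxi)|, \dots, |v_M(\bxi)|\bigr)$ from one class are distinct and satisfy the hypotheses of Lemma \ref{lemdisjoint}. Each class thus contributes at most $\rho^{-1} (\log \rho^{-1})^M$ to the sum, and (\ref{upper}) follows. \qed

\section{Proof of Theorem \ref{thmtrans}}

We may assume that $\gamma = \gamma(A)$ is positive. Fix $\bu \ne \bzero$ in $\Z^M$, and put
\begin{equation*}
\kappa = \frac{\gamma}{M+N},\quad\text{and}\quad U = \prod_{m=1}^M \bigl(|u_m| + 1\bigr).
\end{equation*}
Let $\beta_n$ be the representative of $\sum_m u_m \alpha_{mn}$ in $(-\hh, \hh]$. We claim that if a box $\K$ as in (\ref{box}) satisfies $K_n |\beta_n| \le \kappa$ for each $n$, then
\begin{equation}\label{claim}
\kappa^M |\K| \le \gamma U.
\end{equation}

Suppose not, so that $\lambda = \bigl(\gamma U |\K|^{-1}\bigr)^{1/M}$ is less than $\kappa$. The numbers $\delta_m = \lambda (|u_m| + 1)^{-1}$ are less than $1$, and their product is $\gamma |\K|^{-1}$. By (\ref{separation}) the boxes
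\begin{equation*}
\big\{\bx \in G_2 : \|x_m - (A\bxi)_m\| < \hh \delta_m\ \text{for each}\ m\big\},\quad\text{where $\bxi \in \K$},
\end{equation*}
are disjoint, so their union $W$ has $\mu_2(W) = \gamma$. On the other hand, for $\bx$ in $W$ we have
\begin{equation*}
\bu^T \bx \equiv \sum_{n=1}^N \beta_n \xi_n + \sum_{m=1}^M u_m w_m \pmod 1,
\end{equation*}
with $0 \le \xi_n \le K_n$ and $|w_m| < \hh \delta_m$. The right hand side stays in a fixed interval of length at most $N\kappa + M\lambda < \gamma$. As $\bx \mapsto \bu^T \bx$ carries $\mu_2$ to the Haar probability measure on $\R/\Z$, we conclude that $\mu_2(W) < \gamma$. This contradiction proves (\ref{claim}).

No $\beta_n$ can vanish, for otherwise (\ref{claim}) would hold with $K_n$ arbitrarily large. We may therefore let $K_n$ be the integer part of $\kappa/|\beta_n|$. Then $\kappa^N < |\K| \prod_n |\beta_n|$, and (\ref{claim}) gives
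\begin{equation*}
\gamma^{-1} \kappa^{M+N} < U \prod_{n=1}^N |\beta_n| = \prod_{n=1}^N \big\|(A^T \bu)_n\big\| \prod_{m=1}^M \bigl(|u_m| + 1\bigr).
\end{equation*}
Taking the infimum over $\bu$ proves (\ref{trans}). The final assertion follows by applying (\ref{trans}) to both $A$ and $A^T$. \qed

\end{document}
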